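\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\td}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}

\begin{document}

\title[Spin Distributions on the Sphere]{Spin Distributions for Generic Spherical Spin Glasses without the Cavity Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Adhikari's representation of the spin distribution of a generic spherical $p$-spin model by a branching diffusion. Conditionally on the overlaps, both the spins and the diffusion are Gaussian, so only two covariances have to be compared. One integration by parts on the sphere shows that they agree. The argument treats every overlap distribution at once and needs less decay of the temperature parameters.
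\end{abstract}

\maketitle

\section{Introduction}

A spin glass is a magnet whose interactions have random signs. In the mean field model of Sherrington and Kirkpatrick \cite{SK}, the free energy is given by the formula predicted by Parisi \cite{Parisi} and proved by Talagrand \cite{TalParisi}. Its order parameter is the law of the overlap between two samples, or replicas, from the Gibbs measure. The physical picture behind the formula \cite{MPV} is that the replicas are arranged ultrametrically, and Panchenko \cite{PanUltra} deduced this property from the Ghirlanda--Guerra identities \cite{GG}.

A finer question asks for the joint law of the individual coordinates of the replicas, called the spin distribution. On the hypercube, Panchenko \cite{PanSpin} characterized this law through cavity equations, and Auffinger and Jagannath \cite{AJ} expressed it by a diffusion that branches along the ultrametric tree. Adhikari \cite{Adh} gave the corresponding representation on the sphere. The argument of \cite{Adh} truncates the cavity coordinates, rescales the remaining ones to obtain a product space, and computes with Ruelle probability cascades at finite replica symmetry breaking. It then removes these three approximations by an exchange of limits. In this paper we prove the same theorem directly.

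Let $\Sph_N=\{\sigma\in\R^N:|\sigma|^2=N\}$ carry the uniform probability measure $\td\sigma$. The Hamiltonian is
\begin{equation}\label{eq:Ham}
H_N=\sum_{p\ge2}\beta_pH_{N,p},\qquad
H_{N,p}(\sigma)=\frac{1}{N^{(p-1)/2}}\sum_{i_1,\ldots,i_p\le N}g_{i_1,\ldots,i_p}\sigma_{i_1}\cdots\sigma_{i_p},
\end{equation}
with $\beta_p\ge0$ and independent standard Gaussian couplings. Thus
\begin{equation}\label{eq:cov}
\E H_N(\sigma)H_N(\tau)=N\xi\Big(\frac{\sigma\cdot\tau}{N}\Big),\qquad \xi(x)=\sum_{p\ge2}\beta_p^2x^p .
\end{equation}
The Gibbs measure is $G_N(\td\sigma)=Z_N^{-1}e^{H_N(\sigma)}\td\sigma$. We write $(\sigma^l)_{l\ge1}$ for i.i.d.\ samples from $G_N$, $\langle\cdot\rangle$ for the average over them, and $R^N_{l,l'}=\sigma^l\cdot\sigma^{l'}/N$ for their overlaps.

\begin{ass}\label{ass}
The model satisfies the following two conditions.
\begin{itemize}
\item It is generic in the sense of \cite{AJ} and \cite[Section 3.7]{PanBook}: the span of $\{1\}\cup\{x^p:\beta_p\ne0\}$ is dense in $C([-1,1])$.
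\item $\xi'(1)=\sum_p p\beta_p^2<\infty$.
\end{itemize}
\end{ass}

The second condition is weaker than the bound $\beta_p\le p^{-2}$ imposed in \cite{Adh}. It makes $\xi'$ continuous on $[-1,1]$ and absolutely continuous on $[0,1]$, and it gives $H_N$ a continuous version by Kolmogorov's criterion.

\subsection{Main Results}

We first recall the standard facts about overlaps that are needed to state the theorem. They accompany the genericity assumption in \cite{Adh} as well, and they are the only results of spin glass theory that we use. Appendix \ref{app} gives their sources.

\begin{prop}\label{prop:generic}
Under Assumption \ref{ass}, the array $(R^N_{l,l'})$ converges in law under $\E G_N^{\otimes\infty}$ to an exchangeable array $R=(R_{l,l'})$ with $R_{l,l}=1$. The law $\zeta$ of $R_{1,2}$ is the Parisi measure and is supported in $[0,1]$. Put $q_*=\max\supp\zeta$.
\begin{enumerate}
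\item[(a)] (Ghirlanda--Guerra) Given $R_{1,2}=q$, the law of $R_{1,3}$ is $\frac12(\zeta+\delta_q)$.
\item[(b)] (Ultrametricity) Almost surely, the two smallest of $R_{1,2},R_{1,3},R_{2,3}$ are equal.
\item[(c)] There is a random probability measure $\nu$ on $L^2[0,1]$ whose i.i.d.\ samples $(h^l)$ have scalar products $((h^l,h^{l'}))_{l\ne l'}$ distributed as $(R_{l,l'})_{l\ne l'}$. The support of any such $\nu$ is almost surely an ultrametric subset of the sphere of radius $\sqrt{q_*}$, with nonnegative scalar products.
\end{enumerate}
\end{prop}

A measure $\nu$ as in (c) is an \emph{asymptotic Gibbs measure}. An \emph{asymptotic spin distribution} is a subsequential limit, in the sense of finite dimensional distributions, of the law of $(\sigma_i^l)_{i,l\ge1}$ under $\E G_N^{\otimes\infty}$. Here $\sigma^l_i=0$ for $i>N$.

The following objects are those of \cite{Adh}, where they are adapted from \cite{AJ}. Set
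\[
m(t)=\zeta([0,t]),\qquad S_\zeta=\int_0^1m(t)\big(t\xi''(t)+\xi'(t)\big)\td t,
\]
and let $u$ solve the Parisi equation
\begin{equation}\label{eq:PDE}
u_t+\frac{\xi''(t)}{2}\big(u_{xx}+m(t)u_x^2\big)=0,\qquad u(1,x)=\frac{x^2}{2(1+S_\zeta)} .
\end{equation}
As usual, $u$ is the Cole--Hopf solution when $\zeta$ has finite support, and the limit of such solutions in general. It is written down in \eqref{eq:u} below. Given $\nu$, let $B_t(h)$, for $t\in[0,q_*]$ and $h\in\supp\nu$, be the centered Gaussian process with
\begin{equation}\label{eq:B}
\Cov\big(B_t(h),B_{t'}(h')\big)=t\wedge t'\wedge(h,h').
\end{equation}
The \emph{local field} is the solution of
\begin{equation}\label{eq:SDE}
\td\X_t(h)=\xi''(t)m(t)u_x(t,\X_t(h))\,\td t+\sqrt{\xi''(t)}\,\td B_t(h),\qquad \X_0(h)=0 .
\end{equation}
Finally, for $f\in\R$, let $\rho^f_\zeta$ be the law of $s$ when $(s,y)\in\R^2$ has density proportional to
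\begin{equation}\label{eq:rho}
\exp\Big(-\frac{1+S_\zeta}{2}s^2-\frac{(y-f)^2}{2(\xi'(1)-\xi'(q_*))}+sy\Big).
\end{equation}
We will see that $q_*<1$ and that this function is integrable.

\begin{thm}\label{thm:main}
Suppose that Assumption \ref{ass} holds, and let $\nu$ be an asymptotic Gibbs measure. Given $\nu$, take i.i.d.\ samples $(h^l)_{l\ge1}$ from $\nu$ and, independently, i.i.d.\ copies $(\X^i)_{i\ge1}$ of the local field. Given all of these, draw the variables $S_i^l$ independently, with $S_i^l$ having law $\rho_\zeta^{\X^i_{q_*}(h^l)}$.

Then every asymptotic spin distribution is the law of $(S_i^l)_{i,l\ge1}$. Moreover, for all $n,k\ge1$ and all integers $e_{l,i}\ge0$,
\begin{equation}\label{eq:moments}
\lim_{N\to\infty}\E\prod_{l\le k}\Big\langle\prod_{i\le n}(\sigma_i^l)^{e_{l,i}}\Big\rangle
=\E\prod_{l\le k}\prod_{i\le n}\int s^{e_{l,i}}\,\rho_\zeta^{\X^i_{q_*}(h^l)}(\td s).
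\end{equation}
\end{thm}

This is the main theorem of \cite{Adh}, together with its moment form \cite[Theorem 4.1]{Adh}.

Here is the plan of the proof. After averaging over the disorder, the replicas are jointly invariant under rotations. Consequently the limiting spins are Gaussian given the overlaps, with covariance $R$. On the other side, $u$ is quadratic in $x$, so \eqref{eq:SDE} is linear and the $S_i^l$ are Gaussian given the overlaps too. The theorem thus reduces to two scalar identities for $\zeta$, one for the variance within a state and one for the covariance between states. Both come from a single integration by parts, in which one replica is rotated towards another. Section \ref{sec:inv} treats rotations, Section \ref{sec:id} derives the two identities, and Section \ref{sec:field} compares the covariances.

Several ingredients have earlier sources. Lemma \ref{lm:gauss} is the classical Poincar\'e--Borel argument for orthogonally invariant matrices; see \cite{DF,DEL}. Lemma \ref{lm:ibp} is a rigorous counterpart of the replica saddle point equation of Crisanti and Sommers \cite{CS}. The identities of Lemma \ref{lm:id} are known as optimality conditions for the spherical Parisi formula; see Talagrand \cite[Section 4]{TalSph} and Bates and Sohn \cite[Theorem 2.12 and Lemma 5.2]{BS}. We prove them without any variational problem. The link between such a condition and the covariance of two spins was noted for the hypercube in \cite{AJ}, and the quadratic form of $u$ for finitely supported $\zeta$ appears in \cite[Appendix A]{Adh}. The closest later work that we know is that of Chen and Mourrat \cite[Theorem 3.24]{CM}. By a cavity computation, they identify the limit law of the cavity coordinates in the more general setting of perturbed multi-species spherical models.

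\section{Two Invariance Principles for the Sphere}\label{sec:inv}

\subsection{Rotating all replicas}

\begin{lm}\label{lm:gauss}
Given $R$, let the rows $(s_i^l)_{l\ge1}$, $i\ge1$, be independent centered Gaussian sequences with covariance $R$. Then $(\sigma_i^l)$ converges to $(s_i^l)$ in finite dimensional distributions, and all joint moments converge.
\end{lm}

\begin{proof}
Fix $n$ and $k$, let $N\ge n$, and let $\Sigma$ be the $N\times k$ matrix with columns $\sigma^1,\ldots,\sigma^k$. An orthogonal matrix $O$ preserves both \eqref{eq:cov} and $\td\sigma$, so $O\Sigma$ and $\Sigma$ have the same law under $\E G_N^{\otimes k}$. An $n\times N$ matrix $V$ with orthonormal rows can be completed to an orthogonal matrix. Hence $V\Sigma$ has the law of $(\sigma_i^l)_{i\le n,\,l\le k}$, and this remains true if $V$ is random and independent of $\Sigma$.

Take $V=(\Gamma\Gamma^T)^{-1/2}\Gamma$, where $\Gamma$ is an independent $n\times N$ matrix of i.i.d.\ standard Gaussians. Then
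\[
V\Sigma=\Big(\frac{\Gamma\Gamma^T}{N}\Big)^{-1/2}\,\frac{\Gamma\Sigma}{\sqrt N}.
\]
The first factor tends to the identity in probability, by the law of large numbers. Given $\Sigma$, the rows of the second factor are independent centered Gaussian vectors with covariance $\Sigma^T\Sigma/N=(R^N_{l,l'})_{l,l'\le k}$. This matrix converges in law, which proves the first claim.

Under $\E G_N$ each replica is uniform on $\Sph_N$, so $\E\langle(\sigma_i^l)^{2j}\rangle\le(2j-1)!!$ for all $j\ge1$. By H\"older's inequality, every monomial in the spins is uniformly integrable.
\end{proof}

\subsection{Rotating one replica}

For an array $Q=(Q_{l,l'})$ with entries in $[-1,1]$, define
\[
W(Q)=\xi'(Q_{1,2})(1-Q_{1,2}^2)-Q_{1,2}-2\xi'(Q_{1,3})\big(Q_{2,3}-Q_{1,2}Q_{1,3}\big).
\]

\begin{lm}\label{lm:ibp}
We have $\E[W(R)\mid R_{1,2}]=0$ almost surely.
\end{lm}

\begin{proof}
Fix $\varphi\in C^1([-1,1])$ and $N\ge2$, and write $q=R^N_{1,2}$. We claim that
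\begin{equation}\label{eq:finiteN}
\E\big\langle\varphi(q)W(R^N)\big\rangle=-\frac1N\,\E\big\langle(1-q^2)\varphi'(q)+q\varphi(q)\big\rangle .
\end{equation}
Since $W$ is continuous, letting $N\to\infty$ then gives $\E[\varphi(R_{1,2})W(R)]=0$ for every such $\varphi$, which is the lemma.

Suppose first that $\xi$ is a polynomial, so that $H_N$ is smooth. For fixed $\sigma^2$, consider the tangent vector field $v(\sigma^1)=\sigma^2-q\sigma^1$ on $\Sph_N$. It is the spherical gradient of the linear function $\sigma^1\mapsto\sigma^1\cdot\sigma^2$, so its divergence is $-(N-1)q$. Also, $\partial_vq=1-q^2$. Apply the divergence theorem to $\varphi(q)e^{H_N(\sigma^1)}v$, divide by $Z_N$, and average over $\sigma^2$. The result is
\begin{equation}\label{eq:div}
\big\langle(1-q^2)\varphi'(q)-(N-1)q\varphi(q)+\varphi(q)\,\partial_vH_N(\sigma^1)\big\rangle=0 .
\end{equation}
For fixed configurations, differentiating \eqref{eq:cov} along $v$ gives
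\[
\E\big[\partial_vH_N(\sigma^1)\,H_N(\sigma^l)\big]=NC_l,\qquad C_l=\xi'(R^N_{1,l})\big(R^N_{2,l}-qR^N_{1,l}\big).
\]
In particular, $C_1=0$ and $C_2=\xi'(q)(1-q^2)$. By Gaussian integration by parts,
\[
\E\big\langle\varphi(q)\,\partial_vH_N(\sigma^1)\big\rangle
=N\,\E\big\langle\varphi(q)(C_1+C_2-2C_3)\big\rangle
=N\,\E\big\langle\varphi(q)\big(W(R^N)+q\big)\big\rangle .
\]
Inserting this into the expectation of \eqref{eq:div} proves \eqref{eq:finiteN}.

For general $\xi$, keep $N$ fixed and let $H_N^P$ and $\xi_P$ consist of the terms with $p\le P$. As $P\to\infty$, we have $\xi_P'\to\xi'$ uniformly on $[-1,1]$. With $z$ a standard Gaussian, we also have
\[
\E\int\big|e^{H_N}-e^{H_N^P}\big|\td\sigma=e^{N\xi_P(1)/2}\,\E\Big|e^{z\sqrt{N(\xi(1)-\xi_P(1))}}-1\Big|\longrightarrow0 .
\]
So the truncated Gibbs measures converge to $G_N$ in total variation, in probability. The integrands in \eqref{eq:finiteN} are uniformly bounded, and the identity passes to the limit.
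\end{proof}

\section{Identities for the Overlap Distribution}\label{sec:id}

For $t\in[0,1]$, define
\begin{align*}
a(t)&=1+S_\zeta-\int_t^1m(s)\xi''(s)\,\td s,\qquad D(t)=\int_t^1m(s)\,\td s,\\
\Phi(t)&=t+\int\xi'(r)(r\wedge t-rt)\,\zeta(\td r)-\xi'(t)D(t).
\end{align*}
For any absolutely continuous $\psi$ on $[0,1]$, Fubini's theorem gives
\begin{equation}\label{eq:fubini}
\int_t^1m(s)\psi'(s)\,\td s=\int\big(\psi(1)-\psi(t\vee r)\big)\zeta(\td r).
\end{equation}
Applying this to $\psi(s)=s$, $s\xi'(s)$ and $\xi'(s)$, we obtain
\begin{equation}\label{eq:aD}
\begin{aligned}
D(t)&=1-t-\int(r-t)_+\,\zeta(\td r),\\
a(t)&=1+\int\big(\xi'(t\vee r)-r\xi'(r)\big)\zeta(\td r)\ \ge\ 1 .
\end{aligned}
\end{equation}

\begin{lm}\label{lm:id}
We have
\begin{equation}\label{eq:id}
\frac1{a(q_*)}=1-q_*\qquad\text{and}\qquad\int_0^q\frac{\xi''(t)}{a(t)^2}\,\td t=q\quad\text{for all }q\in\supp\zeta .
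\end{equation}
In particular, $q_*<1$.
\end{lm}

\begin{proof}
We first show that $\Phi$ vanishes on $\supp\zeta$. Condition on $R_{1,2}=q$. By ultrametricity, $R_{2,3}=R_{1,3}\wedge q$ when $R_{2,3}\le q$, and $R_{1,3}=q$ when $R_{2,3}>q$. In both cases,
\[
\xi'(R_{1,3})R_{2,3}=\xi'(R_{1,3})(R_{1,3}\wedge q)+\xi'(q)(R_{2,3}-q)_+ .
\]
Each term on the right involves only one of $R_{1,3}$ and $R_{2,3}$. Each of these has conditional law $\frac12(\zeta+\delta_q)$, by Proposition \ref{prop:generic}(a) and exchangeability. Therefore
\begin{align*}
\E[W(R)\mid R_{1,2}=q]
&=\xi'(q)(1-q^2)-q-\xi'(q)(q-q^2)\\
&\quad-\int\Big(\xi'(r)(r\wedge q-rq)+\xi'(q)(r-q)_+\Big)\zeta(\td r).
\end{align*}
By \eqref{eq:aD}, the right side is $-\Phi(q)$. Lemma \ref{lm:ibp} and the continuity of $\Phi$ now give
\begin{equation}\label{eq:zero}
\Phi=0\quad\text{on }\supp\zeta .
\end{equation}

The rest is calculus. The functions $a$, $D$ and $\Phi$ are absolutely continuous, with $\Phi(0)=0$, $\Phi(1)=1$ and $D(1)=0$. Almost everywhere, $a'=m\xi''$, $D'=-m$, and
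\[
\Phi'(t)=1+\int\xi'(r)\big(\mathbf 1_{\{r>t\}}-r\big)\zeta(\td r)+\xi'(t)m(t)-\xi''(t)D(t)=a(t)-\xi''(t)D(t),
\]
where the last equality is \eqref{eq:aD}. It follows that $(aD)'=-m\Phi'$. Using \eqref{eq:fubini} with $\psi=\Phi$, and then \eqref{eq:zero}, we find for every $t\in[0,1]$ that
\begin{equation}\label{eq:key}
a(t)D(t)=\int_t^1m(s)\Phi'(s)\,\td s=1-\int\Phi(t\vee r)\,\zeta(\td r)=1-m(t)\Phi(t).
\end{equation}
At $t=q_*$ this reads $a(q_*)(1-q_*)=1$, which is the first identity. It also shows that
\[
\Big(\frac{\Phi}{a}\Big)'=1-\frac{\xi''\,(aD+m\Phi)}{a^2}=1-\frac{\xi''}{a^2}.
\]
Integrating from $0$ to $q\in\supp\zeta$ and using $\Phi(0)=\Phi(q)=0$ gives the second identity.
\end{proof}

\section{The Local Field as a Gaussian Process}\label{sec:field}

Since $a'=m\xi''$, $a(1)=1+S_\zeta$ and $a\ge1$, substitution shows that
\begin{equation}\label{eq:u}
u(t,x)=\frac{x^2}{2a(t)}+\frac12\int_t^1\frac{\xi''(s)}{a(s)}\,\td s
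\end{equation}
solves \eqref{eq:PDE}. It is the solution specified there. Indeed, on an interval where $m$ is constant, the Cole--Hopf formula is a Gaussian integral that evaluates to \eqref{eq:u}, and by \eqref{eq:aD} the expression \eqref{eq:u} is weakly continuous in $\zeta$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:u}, the drift in \eqref{eq:SDE} is $(a'(t)/a(t))\X_t(h)$. Solving this linear equation gives
\[
M(h):=\frac{\X_{q_*}(h)}{a(q_*)}=\int_0^{q_*}\frac{\sqrt{\xi''(t)}}{a(t)}\,\td B_t(h).
\]
The integrand is deterministic. So, given $\nu$, the process $M$ is centered Gaussian, and \eqref{eq:B} yields
\begin{equation}\label{eq:covM}
\Cov\big(M(h),M(h')\big)=\int_0^{(h,h')}\frac{\xi''(t)}{a(t)^2}\,\td t .
\end{equation}

Next, integrate out $y$ in \eqref{eq:rho}. Since $1+S_\zeta-\xi'(1)+\xi'(q_*)=a(q_*)$, what remains is proportional to $\exp(-a(q_*)s^2/2+sf)$. Thus $\rho^f_\zeta$ is Gaussian with mean $f/a(q_*)$ and variance $1/a(q_*)$, and this variance is $1-q_*$ by Lemma \ref{lm:id}. We may therefore realize the array in the theorem as
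\[
S_i^l=M^i(h^l)+\sqrt{1-q_*}\;z_i^l ,
\]
where $M^i=\X^i_{q_*}/a(q_*)$ and the $z_i^l$ are i.i.d.\ standard Gaussians independent of everything else.

Almost surely, every scalar product $(h^l,h^{l'})$ lies in $\supp\zeta$: it has law $\zeta$ if $l\ne l'$, and it equals $q_*$ if $l=l'$. By \eqref{eq:covM} and Lemma \ref{lm:id}, given $\nu$ and $(h^l)$, the rows $(S_i^l)_{l\ge1}$ are independent centered Gaussian sequences with covariance
\[
(h^l,h^{l'})+(1-q_*)\mathbf 1_{\{l=l'\}} .
\]
This array has the law of $R$, by Proposition \ref{prop:generic}(c). Hence $(S_i^l)$ has the law of the array $(s_i^l)$ in Lemma \ref{lm:gauss}, and that lemma proves the first assertion. It also shows that the left side of \eqref{eq:moments} equals $\E\prod_{l,i}(S_i^l)^{e_{l,i}}$. This is the right side, by the conditional independence of the $S_i^l$.
\end{proof}

\appendix
\section{Standard Facts for Generic Models}\label{app}

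Proposition \ref{prop:generic} is usually stated for exponentially decaying $\beta_p$. We recall the standard argument \cite[Section 3.7]{PanBook} only to confirm that it applies under Assumption \ref{ass}.

Let $F_N=N^{-1}\E\log Z_N$. For polynomial $\xi$, the Crisanti--Sommers formula (\cite[Theorem 1]{Chen} with \cite[Theorem 4.1]{TalSph}) states that
\begin{equation}\label{eq:CS}
F:=\lim_{N\to\infty}F_N=\inf_\pi\frac12\bigg[\xi(1)-\int\xi\,\td\pi+\int_0^1\Big(\frac1{\int_t^1\pi([0,s])\,\td s}-\frac1{1-t}\Big)\td t\bigg].
\end{equation}
The infimum is over probability measures $\pi$ with compact support in $[0,1)$, and the Parisi measure is the minimizer. Deleting the terms with $p>P$ changes $F_N$ by at most $\frac12\sum_{p>P}\beta_p^2$, by Jensen's inequality. It changes the right side of \eqref{eq:CS} by at most the same amount. So \eqref{eq:CS} holds whenever $\xi(1)<\infty$.

The function $F$ is convex in $\beta_p$, as a limit of convex functions, and concave in $\beta_p^2$, as an infimum of affine functions. It is therefore differentiable in $\beta_p$ wherever $\beta_p\ne0$. By \cite[Theorem 1 and the remark following it]{PanGG}, this differentiability and the Gaussian concentration of $N^{-1}\log Z_N$ imply that
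\[
N^{-1}\E\big\langle\big|H_{N,p}-\E\langle H_{N,p}\rangle\big|\big\rangle\longrightarrow0 .
\]
Gaussian integration by parts turns this into the Ghirlanda--Guerra identities for the test function $x^p$. Genericity extends them to all continuous test functions. Thus, in any subsequential limit of the overlap array, the law of $R_{1,n+1}$ given $(R_{l,l'})_{l,l'\le n}$ is $\frac1n(\zeta+\sum_{l=2}^n\delta_{R_{1,l}})$, where $\zeta$ is the law of $R_{1,2}$. The case $n=2$ is (a).

By convexity, $\beta_p(1-\E\langle(R^N_{1,2})^p\rangle)=\partial_{\beta_p}F_N\to\partial_{\beta_p}F$ when $\beta_p\ne0$. A minimizer $\pi$ in \eqref{eq:CS} likewise satisfies $\beta_p(1-\int x^p\td\pi)=\partial_{\beta_p}F$. By genericity, $\zeta$ does not depend on the subsequence and equals the Parisi measure.

The measure $\nu$ exists by the Dovbysh--Sudakov theorem \cite{DS}. The remaining statements are general consequences of the Ghirlanda--Guerra identities \cite[Theorems 2.13--2.16]{PanBook}: the support of $\nu$ is ultrametric, it lies on the sphere of radius $\sqrt{q_*}$, its scalar products are nonnegative, and the law of the whole array is determined by $\zeta$. The last of these gives convergence along the full sequence.

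\begin{thebibliography}{99}

\bibitem{Adh}
A. Adhikari, {\em Spin Distributions for Generic Spherical Spin Glasses}, arXiv:1907.03847 (2019).

\bibitem{AJ}
A. Auffinger, A. Jagannath, {\em On Spin Distributions for Generic $p$-Spin Models}, J. Stat. Phys. \textbf{174} (2019), 316--332.

\bibitem{BS}
E. Bates, Y. Sohn, {\em Crisanti--Sommers Formula and Simultaneous Symmetry Breaking in Multi-Species Spherical Spin Glasses}, Comm. Math. Phys. \textbf{394} (2022); arXiv:2109.14791.

\bibitem{CM}
H.-B. Chen, J.-C. Mourrat, {\em Free Energy of Non-Convex Multi-Species Spherical Spin Glasses}, arXiv:2609.32710 (2026).

\bibitem{Chen}
W.-K. Chen, {\em The Aizenman--Sims--Starr Scheme and Parisi Formula for Mixed $p$-Spin Spherical Models}, Electron. J. Probab. \textbf{18} (2013); arXiv:1204.5115.

\bibitem{CS}
A. Crisanti, H.-J. Sommers, {\em The Spherical $p$-Spin Interaction Spin Glass Model: The Statics}, Z. Phys. B \textbf{87} (1992), 341--354.

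\bibitem{DEL}
P. Diaconis, M. Eaton, S. Lauritzen, {\em Finite de Finetti Theorems in Linear Models and Multivariate Analysis}, Scand. J. Statist. \textbf{19} (1992), 289--315.

\bibitem{DF}
P. Diaconis, D. Freedman, {\em A Dozen de Finetti-Style Results in Search of a Theory}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{23} (1987), 397--423.

\bibitem{DS}
L. N. Dovbysh, V. N. Sudakov, {\em Gram--de Finetti Matrices}, Zap. Nauchn. Sem. LOMI \textbf{119} (1982), 77--86.

\bibitem{GG}
S. Ghirlanda, F. Guerra, {\em General Properties of Overlap Probability Distributions in Disordered Spin Systems. Towards Parisi Ultrametricity}, J. Phys. A \textbf{31} (1998), 9149--9155.

\bibitem{MPV}
M. M\'ezard, G. Parisi, M. A. Virasoro, {\em Spin Glass Theory and Beyond}, World Scientific, 1987.

\bibitem{PanGG}
D. Panchenko, {\em The Ghirlanda--Guerra Identities for Mixed $p$-Spin Model}, C. R. Math. Acad. Sci. Paris \textbf{348} (2010), 189--192; arXiv:1002.2190.

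\bibitem{PanUltra}
D. Panchenko, {\em The Parisi Ultrametricity Conjecture}, Ann. of Math. \textbf{177} (2013), 383--393.

\bibitem{PanSpin}
D. Panchenko, {\em Spin Glass Models from the Point of View of Spin Distributions}, Ann. Probab. \textbf{41} (2013), 1315--1361.

\bibitem{PanBook}
D. Panchenko, {\em The Sherrington--Kirkpatrick Model}, Springer Monographs in Mathematics, Springer, 2013.

\bibitem{Parisi}
G. Parisi, {\em Infinite Number of Order Parameters for Spin-Glasses}, Phys. Rev. Lett. \textbf{43} (1979), 1754--1756.

\bibitem{SK}
D. Sherrington, S. Kirkpatrick, {\em Solvable Model of a Spin-Glass}, Phys. Rev. Lett. \textbf{35} (1975), 1792--1796.

\bibitem{TalParisi}
M. Talagrand, {\em The Parisi Formula}, Ann. of Math. \textbf{163} (2006), 221--263.

\bibitem{TalSph}
M. Talagrand, {\em Free Energy of the Spherical Mean Field Model}, Probab. Theory Related Fields \textbf{134} (2006), 339--382.

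\end{thebibliography}

\end{document}
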